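\documentclass{amsart}
\usepackage{fullpage,amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\ox}{{\overline{\boldsymbol x}}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eps}{{\varepsilon}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{An elementary proof of the tropical formula for the Welschinger invariants of real toric Del Pezzo surfaces}
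\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shustin's correspondence theorem computes the Welschinger invariants of a real toric Del Pezzo surface, for any number of pairs of conjugate points, as a weighted count of plane tropical curves. We give a short self-contained proof. When the leading coefficients of the fixed points are algebraically independent, the implicit function theorem identifies parameterized rational curves with their limits, and no transversality has to be checked. The real limits are counted by solving binomial equations, and their signs are read off from the argument map.
\end{abstract}

\maketitle

\section*{Introduction}

Two conjugate points have the same tropicalization. A real configuration that contains imaginary points is therefore never tropically generic, and Mikhalkin's correspondence theorem \cite{M1} does not apply to it. The tropical formula for such configurations was found by Shustin \cite[Theorem 3.1]{S2}. The purpose of this note is to prove that formula, in its original generality, by elementary means.

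\medskip\noindent
{\bf Welschinger invariants.} Let $\Sigma$ be a toric Del Pezzo surface with its standard real structure, let $D$ be an ample divisor, and write $n=-K_\Sigma D-1=r'+2r''$. There is a non-empty Zariski open subset of $\Sigma^n$, defined over $\Q$, over which the rational curves in $|D|$ through the $n$ points are irreducible and nodal, and their number is the Gromov--Witten invariant. Take a configuration in this set that consists of $r'$ real points and $r''$ conjugate pairs. Count each real rational curve through it with the {\it sign} $(-1)^\delta$, where $\delta$ is the number of its solitary nodes. Welschinger \cite{W} proved that the result $W_{r''}(\Sigma,D)$ is the same for all such configurations. Apart from this definition, we rely only on textbook material, including the duality between plane tropical curves and subdivisions of polygons.

\medskip\noindent
{\bf The tropical formula and its proofs.} The formula is stated below as Theorem \ref{main}. The proof in \cite{S2} works with equations of curves. It determines their degenerations by rank and Euler characteristic estimates, refines the degenerations along multiple edges, and recovers the curves from the patchworking theorem of \cite{S1} and its proof. A broader patchworking theorem appears in \cite{S3}. The quadratically enriched generalization \cite{JMPR}, for vertically stretched configurations, follows the strategy of \cite{S2}. The logarithmic proof \cite{AB} covers real points only, and in \cite{B1,B2,SS} the conjugate points lie on the toric boundary. The invariance of the tropical count is proved combinatorially in \cite{GMS}.

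We work with parameterizations, and two observations remove most of the labor.

{\it A. Transversality is automatic.} The leading terms of the incidence conditions form a square system of equations over $\Q$. If its right-hand sides are algebraically independent, all its solutions are simple. Hence every limit lifts to exactly one curve (Lemma \ref{lift}), and we know this before we know anything about the shape of the limits. It also excludes contracted edges, after which the shape follows from counting the components of a cut tree.

{\it B. The sign is a degree modulo $2$.} Solitary nodes are zeros of the argument map, so their parity can be found without locating them. Along an edge it is given by the intermediate value theorem (Lemma \ref{sign}). We need no refinement of the limit and no study of the singularities of limit curves.

Several ingredients are borrowed. The coordinates in Lemma \ref{lift} are essentially those of Tyomkin \cite{T}. Blomme \cite{B1,B2} adapted them to real curves and applied Hensel's lemma after checking the Jacobian directly. Observation A is an instance of generic smoothness; compare the approach of \cite{G} to complex counts. The gluing parameters play the part of the log structures in \cite{NS}. The orientation of a tropical curve towards its ends comes from \cite{M1}, and the cancellation along even edges from \cite{M1,S1}. The Menelaus relations and the use of coamoebas of curves with three punctures are as in \cite{M2}. For the doubling of even edges see \cite{S2,GMS,B1}.

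\medskip\noindent
{\bf Organization of the material.} Section \ref{s1} defines the tropical count, section \ref{s2} describes the limits of rational curves, and section \ref{s3} proves the formula. The lattice path algorithm of \cite{S2} is a combinatorial consequence of the formula, and we do not repeat its derivation.

\section{Plane tropical curves and their Welschinger numbers}\label{s1}

\subsection{Definitions and notation}
Let $\Delta$ be the lattice polygon of $(\Sigma,D)$, and put $N=|\partial\Delta\cap\Z^2|=n+1$. For a lattice triangle $T$, let $|T|$ be twice its area and $I(T)$ the number of its interior lattice points. A lattice triangle has $0$, $1$ or $3$ sides of even lattice length, and $|T|$ is odd exactly in the first case. We write $u\wedge u'$ for the determinant of two vectors, and $\chi=b_0-b_1$ for the Euler characteristic of a graph.

Let $\nu:\Delta\to\R$ be a convex piecewise linear function whose linearity domains form a lattice subdivision $S$. The corner locus $A$ of $\bx\mapsto\max_\omega(\omega\cdot\bx-\nu(\omega))$ is a {\it tropical curve} with Newton polygon $\Delta$. It is dual to $S$, and the {\it weight} of an edge is the lattice length of the dual edge. We call an edge even or odd according to its weight, and call the unbounded edges {\it ends}. The {\it slope} $u_e$ of an oriented edge is its primitive direction times its weight. The slopes leaving a vertex add up to zero. Conversely, a weighted rectilinear graph with this balancing property is a tropical curve, whose Newton polygon is determined by the slopes of its ends \cite[section 3]{M1}.

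The following definitions are those of \cite{S2}. Let $V_S$ be the space of continuous functions on $\Delta$ that are affine on the cells of $S$, modulo constants. The curves dual to $S$ form an open cone in $V_S$, and $\rk(A)=\dim V_S$. A configuration of $m$ distinct points of $\Q^2$ is {\it $\Delta$-generic} if, for each $S$ and each choice of $k$ of the points, the curves dual to $S$ that contain all $m$ points and have the chosen ones as vertices form a set of dimension at most $\dim V_S-m-k$. In particular, any such curve satisfies
\begin{equation}\label{rank} m+k\le\rk(A).\end{equation}

The curve $A$ is {\it nodal} if $S$ consists of triangles and parallelograms. Separating the two branches at each crossing then gives a trivalent graph $\hat A$, and $A$ is {\it irreducible} exactly when $\hat A$ is connected. The {\it virtual rank} of a nodal curve is the number of vertices of $S$, minus the number of parallelograms, minus one. By Euler's formula,
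\begin{equation}\label{vir}\rk_{vir}(A)=\#\{\text{ends of }A\}-\chi(\hat A).\end{equation}

Let $\ox=\ox'\cup\ox''$ consist of $r'+r''$ distinct points of $\Q^2$, with $r'$ of them in $\ox'$. Denote by $\cT(\ox)$ the set of irreducible nodal curves $A$ with Newton polygon $\Delta$ such that, for some $s''\ge0$,
\begin{itemize}
\item the ends have weight $1$ or $2$, and $\rk(A)=\rk_{vir}(A)=r'+r''+s''$;
\item $s''$ points of $\ox''$ are trivalent vertices, and the others lie inside even edges;
\item the points of $\ox'$ lie inside edges.
\end{itemize}
(For $\Delta$-generic $\ox$, inequality (\ref{rank}) already prevents the points of $\ox'$ from being vertices.)

Let $G_{\max}$ be the smallest set of edges of $\hat A$ that contains the edges with a point of $\ox''$ in their interior, and that contains the third edge at a vertex whenever it contains the other two. By balancing, all its edges are even. The {\it Welschinger number} $w(A)$ is zero if some even edge is not in $G_{\max}$. Otherwise
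\begin{equation}\label{weight} w(A)=(-1)^{a(A)+b(A)}\,2^{-c(A)}\prod|T|.\end{equation}
Here $a(A)$ is the sum of $I(T)$ over all triangles of $S$, $b(A)$ is the number of triangles with three even sides, and $c(A)$ is the number of triangles with $|T|$ even. The product is over the triangles that have $|T|$ even or are dual to a point of $\ox''$.

\subsection{General configurations}
We call $\ox$ {\it general} if its coordinates satisfy none of the non-trivial linear relations that arise in the proofs below. These relations are indexed by finitely many combinatorial types, so general configurations are dense. The next lemma allows us to consider only them.

\begin{lemma}\label{perturb}
The sum $\sum_{A\in\cT(\ox)}w(A)$ does not change when a $\Delta$-generic configuration $\ox$ is replaced by a sufficiently close general one.
\end{lemma}

\begin{proof}
Membership in $\cT$ and the number $w$ depend only on the {\it type} of a curve, that is, on $S$ and on the cell of $S$ dual to the position of each point. A curve of a given type is a function $\nu\in V_S$ such that, for each point $\bx$, the function $\nu(\omega)-\omega\cdot\bx$ is constant on the corresponding cell. It must also satisfy strict inequalities: $\nu$ bends convexly along each inner edge of $S$, and $\nu(\omega)-\omega\cdot\bx$ is larger at the vertices of $S$ outside the cell. The $r'+r''+s''$ equations form a square linear system, whose right-hand side is a surjective linear function of the configuration.

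If the system is singular, the type occurs neither for a general configuration nor for $\ox$, where it would give a family of positive dimension. Otherwise $\nu$ depends continuously on the configuration. Suppose that at $\ox$ the inequalities hold weakly, but not all strictly. Then $\nu$ defines a curve through $\ox$ that still has the $s''$ points as vertices, and that has either a coarser subdivision, hence a smaller rank, or one more point as a vertex. Both contradict (\ref{rank}). So the type occurs near $\ox$ if and only if it occurs at $\ox$.
\end{proof}

From now on $\ox$ is general. The {\it moment} of an oriented edge $e$ is $\bx\wedge u_e$, where $\bx$ is any point of $e$. The moments leaving a vertex add up to zero. Cut a balanced graph at some points lying over $\ox$. If a component $U$ has no end, then summation over its vertices gives
\begin{equation}\label{moment}\sum_f\bx_f\wedge u_f=0,\end{equation}
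where $f$ runs over the germs of edges of $U$ at the cut points, and $\bx_f\in\ox$ is the origin of $f$.

\subsection{The double of a tropical curve}
For $A\in\cT(\ox)$, glue two copies of $\hat A$ along the union of the closed odd edges, and give each copy of an even edge half of its weight. We obtain a balanced graph $\Gamma_A$ with an involution. It has $N$ ends, all of weight $1$.

\begin{lemma}\label{double}
Let $A\in\cT(\ox)$ and $w(A)\ne0$. Then each component of $\hat A\setminus\ox$ is a tree with one end. If these trees are oriented towards their ends, an edge is even exactly when all the points of $\ox$ from which it can be reached are points of $\ox''$ other than vertices. The graph $\Gamma_A$ is a tree.
\end{lemma}

\begin{proof}
Relation (\ref{moment}) can be trivial only if $U$ contains all the germs at each adjacent point. In that case the closure of $U$ is $\hat A$, which has ends. So every component has an end. By (\ref{vir}), the number of ends is $\chi(\hat A)+r'+r''+s''=\chi(\hat A\setminus\ox)$, and the first claim follows. The set of edges described in the second claim contains the initial edges of $G_{\max}$ and is closed under the rule defining $G_{\max}$. It lies in $G_{\max}$ by induction along the orientation. So it equals $G_{\max}$, which is the set of even edges because $w(A)\ne0$.

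In particular, an odd edge never leads into an even one. Hence the orientation lifts to $\Gamma_A$ with one outgoing direction at each point not lying over $\ox$, and these points form $N$ trees. Over $\ox$ there are $r'+2(r''-s'')$ bivalent points and $s''$ trivalent ones. Thus $\chi(\Gamma_A)=N-n=1$. As this number is odd, the two copies of $\hat A$ are not disjoint. So $\Gamma_A$ is connected and is a tree.
\end{proof}

\section{Tropical limits of parameterized rational curves}\label{s2}

\subsection{Parameterization}
Let $\K$ be the algebraically closed field of locally convergent complex Puiseux series in $t$, with coefficientwise conjugation, and let $\Val$ be minus the order. For $u=(k,l)$ and $\alpha=(\alpha_1,\alpha_2)$ put
$$z^u=(z^k,z^l),\qquad[\alpha,u]=\alpha_1^l\alpha_2^{-k},\qquad\text{so that}\qquad[z^{u},u']=z^{u\wedge u'}.$$
Let $\bx_1,\dots,\bx_n$ list the points of $\ox'$ once and those of $\ox''$ twice. Choose points
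\begin{equation}\label{points}\bp_j=t^{-\bx_j}(\xi_j+o(1))\in(\K^*)^2,\qquad j=1,\dots,n,\end{equation}
real over $\ox'$ and pairwise conjugate over $\ox''$, such that {\it the $2n$ coordinates of $\xi=(\xi_1,\dots,\xi_n)$ are algebraically independent over $\Q$}. For this it suffices to take the $2n$ real parameters of $\xi$ algebraically independent.

The coordinates of the $\bp_j$ are then algebraically independent too, as one sees from the lowest order terms of a relation. So the configuration, and its value at any small $t>0$, lie in the open set described in the Introduction. The rational curves in $|D|$ through the $\bp_j$ therefore specialize bijectively to those through the $\bp_j(t)$, and real curves correspond to real curves. We call these curves over $\K$ {\it solutions}. Thus $W_{r''}(\Sigma,D)$ is the sum of the signs of the real solutions, taken at a small $t>0$.

Let $u_1,\dots,u_N$ be the primitive outer normals of $\Delta$, each repeated according to the lattice length of its side.

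\begin{lemma}\label{param}
Solutions correspond bijectively to maps
$$\varphi(z)=\mathrm{const}\cdot\prod_{i=1}^N(z-a_i)^{-u_i}$$
with marks $q_1,\dots,q_n$ such that $\varphi(q_j)=\bp_j$. Here the points $a_i,q_j\in\PP^1(\K)$ are distinct, and the data are taken up to a change of coordinate and a renumbering of the $a_i$ with equal $u_i$.
\end{lemma}

\begin{proof}
A map to $(\K^*)^2$ from a line with $k$ punctures and $n$ marks depends on $2+k+n-3$ parameters. If it sends the marks to the $\bp_j$, then $k\ge N$ by transcendence degree, and for $k=N$ the parameters are algebraically independent. A solution has intersection number $N$ with the toric boundary. So its normalization meets the boundary transversally at $N$ points and has the stated form. The marks are uniquely determined: each $q_j$ is transcendental over the field of definition of $\varphi$, and so $\bp_j$ is a smooth point.

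Conversely, a map of the stated form is birational onto its image. Otherwise, the $u_i$ being primitive, the normalization of the image would have fewer than $N$ punctures. The image has the same intersection numbers with the toric divisors as $D$, so it lies in $|D|$.
\end{proof}

\subsection{Limits and their lifting}

\begin{definition}
A {\it limit} consists of the following data, taken up to isomorphism.
\begin{itemize}
\item A tree $\Gamma$ with $N$ ends and rational edge lengths $\ell_e>0$, and a balanced map $h:\Gamma\to\R^2$, affine on edges, whose slopes on the ends are $u_1,\dots,u_N$. The slope of $e$ leaving $v$ is denoted by $u_{v,e}$.
\item For each vertex $v$, a complex line $\PP^1_v$ with a puncture for each edge $e$ at $v$, and a map $\varphi_v$ of the punctured line to $(\C^*)^2$ such that $\varphi_v\sim\alpha_{v,e}\zeta^{-u_{v,e}}$ in a local coordinate $\zeta$ at the puncture.
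\item Distinct marks $q_1,\dots,q_n$ on the punctured lines, such that $h(v)=\bx_j$ and $\varphi_v(q_j)=\xi_j$ when $q_j\in\PP^1_v$. Each line has at least three special points (punctures or marks).
\item For each bounded edge $e=vv'$, a {\it gluing parameter} $s_e\in\C^*$ with
\begin{equation}\label{match}\alpha_{v,e}=\alpha_{v',e}\,s_e^{u_{v,e}}.\end{equation}
Under a change of the two local coordinates $\zeta,\zeta'$, it transforms as the leading term of $\zeta\zeta'$.
\end{itemize}
\end{definition}

A solution has a limit. The lines $\PP^1_v$ are the components of the stable reduction of $(\PP^1,a_i,q_j)$, and $\Gamma$ is its dual tree, with an end for each $a_i$. The remaining data are defined by $t^{h(v)}\varphi\to\varphi_v$ on $\PP^1_v$, and by the equations $\zeta\zeta'\sim s_et^{\ell_e}$ of the nodes. The following proof makes this explicit.

\begin{lemma}\label{lift}
Every limit comes from exactly one solution. In every limit, all slopes are non-zero, and the moduli of the special points on each $\PP^1_v$ are algebraically independent over $\Q$.
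\end{lemma}

\begin{proof}
{\it Step 1}. Passing to the limit commutes with renumbering the $a_i$, so we may number the ends. Put $a_N=\infty$. The vertices of $\Gamma$ are the minimal discs in $\K$ around subsets of two or more of the other $2n$ points $a_i,q_j$. Root $\Gamma$ at the largest disc $v_0$. Below each vertex there are at least two branches (edges or marks); fix a first and a second one. Represent each branch by the point $a_i$ or $q_j$ that is reached from it by always taking the first branch. Let $z_v$ be the affine coordinate equal to $0$ and $1$ at the representatives of the first and second branches below $v$. For an edge $e$ from $v$ down to $v'$ we have
\begin{equation}\label{coord}z_v=b_e+s_et^{\ell_e}z_{v'},\qquad\text{and}\qquad\varphi=t^{-h(v_0)}\gamma\prod_{i<N}\big(z_{v_0}-z_{v_0}(a_i)\big)^{-u_i}.\end{equation}
Here $b_e$ is the value of $z_v$ at the representative of $e$, and $s_e,\gamma$ are now series of valuation zero.

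Let $\by$ be the list formed by the two coordinates of $\gamma$, all the $s_e$, and the values of each $z_v$ at the representatives of its branches other than the first two. It has $2n$ entries. Call a complex value of $\by$ {\it admissible} if $\gamma$ and the $s_e$ are invertible and the branches below each vertex have distinct positions. By (\ref{coord}), marked maps with a given $(\Gamma,h)$ correspond bijectively to lists of series $\by(t)$ with $\by(0)$ admissible.

Put $\tau=t^{1/M}$, where $M$ is a common denominator of the exponents in $(\Gamma,h)$ and in the $\bp_j$. Substitute (\ref{coord}) successively, going down the tree. We find that $t^{h(v)}\varphi$ is a rational function of $z_v,\by,\tau$ with coefficients in $\Q$. For admissible $\by$ it is regular at $\tau=0$ away from the punctures, with value
$$\varphi_v=\gamma_v\prod_{e\text{ below }v}(z_v-b_e)^{-u_{v,e}},\qquad\gamma_{v_0}=\gamma,\qquad\gamma_{v'}=\alpha_{v,e}\,s_e^{-u_{v,e}}.$$
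The last equality is (\ref{match}) for $\zeta=z_v-b_e$ and $\zeta'=1/z_{v'}$. Hence the conditions $\varphi(q_j)=\bp_j$ form a system of $2n$ equations
\begin{equation}\label{system}F(\by,\tau)=\xi+O(\tau),\end{equation}
where $F$ is rational over $\Q$ and the right-hand side is a given holomorphic function of $\tau$. The limits with the given marked tree are exactly the admissible solutions of $F(\by,0)=\xi$.

\medskip
{\it Step 2}. Let $\by^0$ be such a solution. The field $\Q(\by^0)$ contains the $2n$ coordinates of $\xi$, so the entries of $\by^0$ are algebraically independent. The components of $F(\by,0)$ are algebraically independent functions, since their values at $\by^0$ are. Their Jacobian is therefore a non-zero rational function over $\Q$, and it cannot vanish at $\by^0$. By the implicit function theorem, (\ref{system}) has exactly one solution tending to $\by^0$. Finally, if an edge $e$ had slope zero, then $F(\by,0)$ would not depend on $s_e$, and the Jacobian would vanish.
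\end{proof}

\subsection{Real limits}
The bijection of Lemma \ref{lift} commutes with conjugation. So real solutions correspond to {\it real limits}, those isomorphic to their conjugates. On a real limit, conjugation induces an involution $\sigma$ of $\Gamma$ with $h\sigma=h$, together with anti-holomorphic maps $\PP^1_v\to\PP^1_{\sigma v}$. We call a vertex or an edge {\it real} if $\sigma$ fixes it, and {\it imaginary} otherwise. A vertex is {\it marked} if its line carries a mark.

The {\it phase} of an oriented edge is $\rho(e)=[\alpha_{v,e},u_e]$. It is the value of the function $[\varphi_v,u_e]$ at the puncture, and by (\ref{match}) it is the same for both endpoints $v$. If all the edges at $v$ are parallel, this function has no zeros or poles and is constant.

\begin{proposition}\label{shape}
Every real limit has the following properties.
\begin{enumerate}
\item A marked vertex either is bivalent and has one mark, or is trivalent, with non-parallel edges, and has two conjugate marks. Each component of the complement of the marked vertices has exactly one end. We orient the edges towards these ends.
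\item The edges leaving a real vertex are real. The phase of an imaginary edge is not real.
\item The edges entering an unmarked vertex form two groups with non-parallel slopes. Each group is a single edge or a pair $e,\sigma e$.
\item The curve $A=h(\Gamma)$ belongs to $\cT(\ox)$. If all real edges are odd, then $w(A)\ne0$ and $(\Gamma,\sigma)$ is the double $\Gamma_A$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1}. Let $U$ be a component of the complement of the marked vertices. We note that
\begin{equation}\label{star}\text{two germs of $U$ at marked vertices over the same point of $\ox$ are exchanged by $\sigma$.}\end{equation}
Indeed, $\Gamma$ is a tree, so the two vertices are distinct, hence conjugate, and $U$ is the only component adjacent to both. Such germs have equal slopes, and no slope is zero. So relation (\ref{moment}) would be non-trivial, and $U$ must have an end.

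A marked vertex $v$ has valency at least $2$, and it has at most two marks. If it has two, they are conjugate and its edges are not all parallel, because $[\xi_j,u]\ne[\overline{\xi_j},u]$ for $u\ne0$. In both cases the valency of $v$ exceeds the number of its marks. Therefore
$$N\ \ge\ \#\{\text{components}\}\ =\ 1+\sum_{v\text{ marked}}(\text{valency}(v)-1)\ \ge\ 1+n\ =\ N.$$
Both inequalities are equalities, which proves (1).

The involution preserves the orientation. The edges leaving a vertex have distinct slopes, so they are real if the vertex is. Call $f$ a {\it source} of $e$ if $f$ leaves a marked vertex and the oriented path beginning with $f$ contains $e$. Every edge has a source. It follows that $(\Gamma,h)$ has no non-trivial automorphism preserving the marks.

\medskip
{\it Step 2}. The moment of $e$ equals $\sum_f\bx_f\wedge u_f$, summed over its sources. By (\ref{star}) this is a non-zero linear form in $\ox$. If the paths beginning with $f$ and $\sigma f\neq f$ meet, they arrive at the meeting vertex along conjugate edges and continue along real ones. Group the edges entering an unmarked vertex $v$ by putting conjugate edges together. By (\ref{star}), the forms of different groups involve disjoint sets of points of $\ox$. But the moment of $e$ also equals $h(v)\wedge u_e$. So a linear relation among the slopes of different groups would give a non-trivial relation on $\ox$. Thus these slopes are linearly independent, and there are at most two groups. In particular, an imaginary unmarked vertex, whose groups are single edges, is trivalent.

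\medskip
{\it Step 3}. At a trivalent unmarked vertex with entering slopes $u,u'$ we can write $\varphi_v=\gamma z^u(1-z)^{u'}$. The entering phases are $[\gamma,u]$ and $[\gamma,u']$, and the outgoing phase is $\pm[\gamma,u+u']$, their product up to sign. All vertices preceding an imaginary edge $e$ are imaginary. So each source $f$ of $e$ starts at a bivalent vertex with an imaginary mark $q_{j(f)}$, and
\begin{equation}\label{phase}\rho(e)=\pm\prod_f[\xi_{j(f)},u_f].\end{equation}
By Step 2 these marks lie over distinct points of $\ox''$. Algebraic independence gives $\rho(e)\ne\overline{\rho(e)}$, which proves (2).

If only one group entered an unmarked vertex, it would be a pair $e,\sigma e$, and all three edges would be parallel. Then $\rho(e)=\rho(\sigma e)=\overline{\rho(e)}$, a contradiction. This proves (3).

\medskip
{\it Step 4}. Let $B=\Gamma/\sigma$, with the weights of the imaginary edges doubled. This is a balanced tree. Apart from the bivalent marked vertices, its vertices are trivalent with non-parallel edges. If $s''$ of the trivalent vertices are marked, then by (1) the tree $B$ has $k=1+r'+r''+s''$ ends. Its position and edge lengths are $2+(k-3)+(r'+r''-s'')=2(r'+r'')$ parameters, and $\ox$ is a linear function of them. As $\ox$ is general, this function is surjective, hence invertible. So a non-trivial linear relation among the lengths would give one on $\ox$.

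Erase the bivalent vertices and call the resulting edges {\it long}. No vertex of $B$, bivalent ones included, is mapped to the line of a long edge that does not contain it. Indeed, the path from the long edge to the vertex begins with a transversal edge, whose length would enter the resulting relation. Next, suppose that the images of three long edges have a common interior point. The three are then pairwise non-parallel and non-adjacent. One of them is separated from the other two by an edge adjacent to it, and again the length of that edge enters the resulting relation.

Hence $A$ is an irreducible nodal curve with $\hat A=B$, and no point of $\ox$ is a crossing. The curves with the same subdivision are parameterized by the position and the $k-3$ lengths of bounded long edges. With (\ref{vir}) this gives $\rk(A)=\rk_{vir}(A)=k-1$. The ends have weight $1$ or $2$. The points of $\ox''$ other than vertices lie on images of imaginary edges, which are even. So $A\in\cT(\ox)$. The images of the imaginary edges lie in $G_{\max}$, by induction along the orientation. If all real edges are odd, these are all the even edges of $A$, and (4) follows.
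\end{proof}

\subsection{Curves with three punctures}
Let $\Arg:(\C^*)^2\to(\R/\pi\Z)^2$ be the coordinatewise argument. Its zero set is $(\R^*)^2$.

\begin{lemma}\label{three}
Let $u\wedge u'\ne0$, and let $[\gamma,u]$, $[\gamma,u']$ and $[\gamma,u+u']$ be non-real. Then $\Arg(\gamma z^u(1-z)^{u'})$ has exactly $|u\wedge u'|$ zeros in $\C\setminus\{0,1\}$. They are non-real and non-degenerate.
\end{lemma}

\begin{proof}
The equation $\Arg\gamma+\theta u+\psi u'=0$ has $|u\wedge u'|$ solutions $(\theta,\psi)\in(\R/\pi\Z)^2$. By hypothesis, none lies on the circles $\theta=0$, $\psi=0$, $\theta=\psi$. The map $z\mapsto(\arg z,\arg(1-z))$ sends real points to $(0,0)$, and it is a diffeomorphism of $\C\setminus\R$ onto the complement of these circles. Indeed, $z$ is the intersection of a line through $0$ and a line through $1$ with given directions.
\end{proof}

\section{The correspondence theorem}\label{s3}

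\subsection{The formula and the count of real limits}

\begin{theorem}[Shustin]\label{main}
Let $\Sigma$ be a toric Del Pezzo surface with its standard real structure, let $D$ be an ample divisor with polygon $\Delta$, and let $r',r''\ge0$ satisfy $r'+2r''=-K_\Sigma D-1$. For every $\Delta$-generic configuration $\ox=\ox'\cup\ox''$ of $r'+r''$ points of $\Q^2$,
$$W_{r''}(\Sigma,D)=\sum_{A\in\cT(\ox)}w(A).$$
\end{theorem}

\begin{proof}
{\it Step 1}. By Lemma \ref{perturb} we may assume that $\ox$ is general. Choose the points (\ref{points}). By Lemma \ref{lift}, $W_{r''}(\Sigma,D)$ is the number of real limits, each counted with the sign of its solution. We show that the real limits with $h(\Gamma)=A$ contribute $w(A)$. The following lemma is proved in section \ref{s32}.

\begin{lemma}\label{sign}
{\rm(1)} If a real limit has a real even edge $e$, then replacing $s_e$ by $-s_e$ gives a real limit of the opposite sign.

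{\rm(2)} If all real edges are odd, the sign is $(-1)^{a(A)+b(A)}$, where $A=h(\Gamma)$.
\end{lemma}

In each marked tree that has real even edges, choose one of them. By part (1), the real limits with this tree cancel in pairs. By part (2) and Proposition \ref{shape}(4), it remains to show that, when $w(A)\ne0$, there are exactly $|w(A)|$ real limits with $(\Gamma,\sigma)=\Gamma_A$.

\medskip
{\it Step 2}. By Lemma \ref{double}, $\Gamma_A$ is an oriented tree. Its edge lengths are rational, since its vertices are obtained from $\ox$ by successively intersecting rational lines. We construct the limit along the orientation. At a vertex $v$ we choose $\varphi_v$ and the gluing parameters of the entering edges, and we take the conjugate data at $\sigma v$. Local coordinates are also chosen compatibly with conjugation. At every stage, the coefficient $\alpha$ at the start of a real edge is real. The phase of an imaginary edge is non-real by (\ref{phase}), which uses only the preceding vertices. Write $T$ for the triangle dual to $h(v)$.

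A bivalent marked vertex allows one choice, namely $\varphi_v=\xi_jz^u$ with $q_j=1$.

At a trivalent marked vertex, $\varphi_v=\gamma z^u(1-z)^{u'}$ with $\gamma$ real. The constant $\gamma$ is determined by $q_j$, which must be a non-real point where $\xi_j^{-1}z^u(1-z)^{u'}$ is real. Lemma \ref{three} gives $|T|$ choices. The three edges are odd by Lemma \ref{double}, so $|T|$ is odd.

Let $v$ be unmarked. Take non-parallel entering edges $e,e'$, with $e$ real if $v$ is real; this is possible by Lemma \ref{double}. Let $u,u'$ be their slopes and $\alpha,\alpha'$ the coefficients at their starting points. There is a unique coordinate $z$ on $\PP^1_v$ in which the outgoing puncture is $\infty$, the puncture of $e$ is $0$, and $s_e=1$. Let $b$ be the puncture of $e'$. Condition (\ref{match}) for $e$ says that
$$\varphi_v=\alpha z^uf(z)^{u'},$$
where $f=(1-z/b)(1-z/\overline b)$ if $e'$ belongs to an entering pair, and $f=1-z/b$ otherwise. In terms of the unknown $\eta=f'(b)s_{e'}$, condition (\ref{match}) for $e'$ becomes
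\begin{equation}\label{binom}b^u\eta^{u'}=\alpha'/\alpha.\end{equation}
This system has $|u\wedge u'|$ solutions in $(\C^*)^2$. There are three cases.
\begin{itemize}
\item $T$ has no even side. We need $b$ and $\eta$ real. Since $u\wedge u'$ is odd, there is exactly one such solution.
\item $T$ has one even side. We need $b$ non-real. This always holds, because $b^{u\wedge u'}=\rho(e')/[\alpha,u']$ is non-real. There are $|u\wedge u'|=|T|/2$ choices.
\item $T$ has three even sides. The two conjugate pairs of entering edges can be matched in two ways to form the vertices $v,\sigma v$. Both ways lead to $\Gamma_A$, since a double cover of a tree is trivial, but with different distributions of the marks. Each allows all $|u\wedge u'|=|T|/4$ solutions. There are $|T|/2$ choices.
\end{itemize}
An isomorphism of limits preserves the marks, and hence, by induction, each of these choices. So the number of limits is the product of the numbers found above. By (\ref{weight}) it equals $|w(A)|$.
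\end{proof}

\subsection{Proof of Lemma \ref{sign}}\label{s32}

{\it Step 1}. Let $\varphi$ be the parameterization of the real solution at a small $t>0$. Solitary nodes correspond to pairs of conjugate non-real points of $\PP^1$ with real image. Away from the $a_i$ these points are zeros of $\Arg\varphi$. They are non-degenerate, because a branch at a solitary node is transversal to the real plane.

Erase the bivalent vertices of $\Gamma$. When two bounded edges merge, their lengths add and their gluing parameters multiply. For each bounded edge choose projective coordinates $\zeta,\zeta'$ on $\PP^1$ that tend to local coordinates at its two punctures and satisfy $\zeta\zeta'=st^\ell$, where $s$ is its gluing parameter. For an end choose a coordinate $\zeta$ of the same kind, vanishing at $a_i$. Make these choices compatibly with conjugation. Fix a small $\eps>0$, and then let $t$ be sufficiently small. The sphere is divided into {\it necks} and {\it vertex regions}. The neck of a bounded edge is the annulus $|\zeta|,|\zeta'|\le\eps$, and the neck of an end is the disc $|\zeta|\le\eps$. The region of $v$ tends to $\PP^1_v$ with small discs removed, and on it $t^{h(v)}\varphi\to\varphi_v$ with all derivatives. We omit the powers of $t$, as they do not affect arguments.

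A real vertex $v$ has two properties, both due to the algebraic independence of the moduli in Lemma \ref{lift}.
\begin{enumerate}
\item[(i)] The map $\varphi_v$ is an immersion. Indeed, by Proposition \ref{shape}, $\varphi_v=\gamma g^uf^{u'}$ with $u\wedge u'\ne0$ and with polynomials $f,g$ of degree $1$ or $2$. A critical point would be a common root of $f'$ and $g'$, which is a non-trivial condition over $\Q$ on the punctures.
\item[(ii)] Let $e$ be a real edge at $v$ of weight $m$. Choose monomial coordinates $(X,Y)$ on the torus in which its slope is $(\pm m,0)$. Then $Y\circ\varphi_v=Y_0+\beta\zeta+\dots$ with $\beta\in\R^*$. Indeed, $Y\circ\varphi_v$ is non-constant, and it is determined up to a factor by the other punctures. So $\beta=0$ is again a non-trivial condition over $\Q$.
\end{enumerate}

\medskip
{\it Step 2}. We count the solitary nodes coming from necks. On the neck of an imaginary edge, the function $[\varphi,u_e]$ is holomorphic, and on the boundary it is close to the non-real number $\rho(e)$. By the maximum principle it is non-real on the whole neck, including the point $a_i$ in the case of an end. Such a neck contributes nothing.

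On the neck of a real edge write $\varphi=(X,Y)$ as in (ii). The function $\zeta\,d\log X/d\zeta$ is holomorphic, and it is close to one constant $\pm m$ on the boundary, hence everywhere. So $\arg X$ is strictly monotone on each half-circle $|\zeta|=\mathrm{const}$, $\im\zeta\ge0$. As $X$ is real at both endpoints, $\arg X$ changes by exactly $m\pi$ in absolute value. Thus, in the open upper half of the neck, $X$ is real precisely on $m-1$ disjoint arcs that cross the neck. An end has $m=1$ and contributes nothing.

For a bounded edge, we must count the zeros of $\im Y$ on these arcs, and they are simple. At $|\zeta|=\eps$ the sign of $\im Y$ is that of $\beta$. At $|\zeta'|=\eps$ it is that of $\beta'\im\zeta'$, that is, of $-\beta's$, where $\beta'$ is the coefficient (ii) at the other vertex. So each arc contains an odd number of zeros exactly when $\beta\beta's>0$.

\medskip
{\it Step 3}. For a real vertex $v$, we count the zeros of $\Arg\varphi$ in an open half of its region. Near the real circle, $\Arg\varphi(z)/\im z$ is close to $\varphi_v'/\varphi_v$, which is non-zero by (i). So a fixed neighborhood of this circle contains no non-real zeros of $\Arg\varphi$ or of $\Arg\varphi_v$. By (ii) and Proposition \ref{shape}(2), $\Arg\varphi_v$ has no non-real zeros in the closed removed discs either. By homotopy invariance of the degree, our count is congruent modulo $2$ to the degree $\kappa_v$ of $\Arg\varphi_v$ over $0$ on an open half of $\PP^1_v$.

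For a pair of imaginary vertices the same holds with the whole region of one of them and the whole of $\PP^1_v$. The number of solitary nodes is therefore congruent modulo $2$ to
\begin{equation}\label{parity}\sum_v\kappa_v+\sum_{e:\ \beta\beta's>0}(m_e-1),\end{equation}
where $v$ runs over the vertices up to conjugation, and $e$ over the real bounded edges, of weights $m_e$.

A real even edge is bounded, and the change $s_e\mapsto-s_e$ preserves (\ref{match}), reality, and all the maps $\varphi_v$. It adds or removes exactly one odd term in the second sum of (\ref{parity}). This proves part (1).

\medskip
{\it Step 4}. Suppose that all real edges are odd. Then the second sum in (\ref{parity}) is even. It remains to show that $\kappa_v\equiv I(T)+1$ for imaginary $v$, and $\kappa_v\equiv I(T)$ for real $v$.

If $v$ is imaginary, then $T=2T'$ for a lattice triangle $T'$, up to translation, and $\kappa_v\equiv|T'|$ by Lemma \ref{three}. Let $P$ be the lattice perimeter of $T'$. Pick's formula gives $|T'|\equiv P$ and $I(T)=2|T'|-P+1$, as required.

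If $v$ is real, it is not entered by two pairs, since its outgoing edge would then be even. So in a suitable real coordinate
$$\varphi_v=\gamma z^uf(z)^{u'},\qquad\gamma\in(\R^*)^2,\qquad f=1+z\quad\text{or}\quad f=(1-z/b)(1-z/\overline b).$$
Put $d=\deg f$. Up to an automorphism of the affine lattice, $T$ has vertices $0,u,u+du'$, and its sides $u$ and $u+du'$ are odd. The zeros of $\Arg\varphi_v$ in the upper half-plane are given by
\begin{equation}\label{lattice}\theta u+\psi u'\in\pi\Z^2,\qquad\theta=\arg z\in(0,\pi),\quad\psi=\arg f(z).\end{equation}
They lie on the finitely many rays where $z^{u\wedge u'}$ is real. These rays avoid $b$ and $\overline b$, where the phase is non-real. Along such a ray, a continuous branch of $\psi$ runs from $0$ to $d\theta$ plus a multiple of $2\pi$. Modulo $2$, the ray contributes the number of solutions $\psi$ of (\ref{lattice}) between the values of this branch at small and at large $|z|$. The set of solutions is $\pi$-periodic, so the multiple of $2\pi$ can be dropped.

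Summing over the rays, we count the lattice points $(\theta u+\psi u')/\pi$ with $0<\theta<\pi$ and $0<\psi<d\theta$, which are the interior lattice points of $T$. We may also count points inside the sides $\psi=0$ and $\psi=d\theta$, depending on the direction from which $\psi$ approaches its limiting value. As $z\to0$ we have $\psi\sim f'(0)\im z$, and $f'(0)\ne0$ by (ii). So this direction is the same on all rays, and likewise as $z\to\infty$. Hence the inner lattice points of each of the two sides are either all counted or all omitted. Their number is even, because the side is odd. Thus $\kappa_v\equiv I(T)$, which proves part (2). \qed

\subsection{Example: a real edge}
The model for Step 2 above is $\varphi(\zeta)=(\zeta^m,\,1+\zeta+st/\zeta)$, for which $\beta=\beta'=1$. Here $\im Y=(1-st/|\zeta|^2)\im\zeta$. For $s>0$ there are $m-1$ solitary nodes, at $\zeta=\sqrt{st}\,e^{\pm\pi ik/m}$ with $0<k<m$. For $s<0$ there are none. The two curves have opposite signs exactly when $m$ is even.

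\end{document}
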